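\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Cohomological support loci and the Iitaka fibration]{A short proof of Zhang's theorem on cohomological support loci and the Iitaka fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with Iitaka fibration $I: X \to S$. Under two assumptions on the Albanese fibration, L.~Zhang proved that the components of $V^0(\omega_X^m)$, translated to the origin, generate $I^*\Pic^0(S)$, and he computed $q(S)$. We give a short proof which treats all $m \geq 1$ at once. Convolution with a line bundle on a curve produces one curve of canonical degree zero through a general point of $X$, and both assertions are read off from that curve. The proof uses no minimal models, semipositivity theorems or singular hermitian metrics.
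\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\textbf{Conventions:}
All varieties are complex and projective. A \emph{general} point is one outside a countable union of proper closed subsets. The dual of an abelian variety $A$ is written $\hat A$. If $X$ is smooth and $\kappa(X) \geq 0$, we choose birational models so that the Iitaka fibration $I: X \to S$ is a morphism onto a smooth variety. The choice does not matter (Remark \ref{models}).

Let $a: X \to A = \Alb(X)$ be the Albanese map, and identify $\hat A$ with $\Pic^0(X)$. Fix an integer $m \geq 1$ and put
$$V^0(\omega_X^m) = \{\alpha \in \Pic^0(X) \mid H^0(X, \omega_X^m \otimes \alpha) \neq 0\}.$$
Translate each irreducible component of this closed set so that it contains the origin. These translates generate an abelian subvariety, which we call $\hat T$. For $m = 1$ it was determined in two cases by Chen--Hacon and by Jiang--Sun.

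\begin{Theorem}[\cite{CH1}, \cite{JS}]
Let $m=1$. Then $\hat T = I^*\Pic^0(S)$ if $X$ has maximal Albanese dimension, and also if $X$ is of general type with one-dimensional Albanese fibers.
\end{Theorem}

Zhang \cite{Zh} extended this to fibers of any dimension. Let $X \xrightarrow{f} Y \xrightarrow{u} A$ be the Stein factorization of $a$, and let $F$ be a general fiber of $f$. His assumptions are the following.

\begin{enumerate}
\item[AS(1):] $|mK_F| \neq \emptyset$, and $F$ admits a good minimal model.
\item[AS(2):] Let $C \subset Y$ be a smooth curve such that $X_C = X \times_Y C$ is smooth and $f_C: X_C \to C$ is flat. If $\deg f_{C*}\omega^m_{X_C/C} \leq 0$, then $X_C \times_C \tilde C$ is birational over $\tilde C$ to $F \times \tilde C$ for some finite \'etale cover $\tilde C \to C$.
\end{enumerate}

We prove his main theorem (\cite{Zh} Theorem 1.2), using only the first half of AS(1).

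\begin{Theorem}\label{main}
Let $X$ be a smooth projective variety with $\kappa(X) \geq 0$, and let $m \geq 1$. If $|mK_F| \neq \emptyset$ and AS(2) holds, then $\hat T = I^*\Pic^0(S)$ and
\begin{equation}\label{formula}
q(S) = q(X) - (\dim X - \kappa(X)) + (\dim F - \kappa(F)).
\end{equation}
\end{Theorem}

In \cite{Zh} the last term of \eqref{formula} is printed with a minus sign. This is a slip in the final line of the computation there, whose preceding line agrees with \eqref{formula}; see also Section \ref{eg}.

We compare the proof with the known ones.

(1) The argument of \cite{Zh} rests on a structure theorem: a general fiber of the fibration defined by $\hat T$ becomes, after an \'etale cover, birational to the product of $F$ and an abelian variety. It uses Lai's theorem that $X$ has a good minimal model, semipositivity of direct images, Kawamata's characterization of abelian varieties, and the description of isotrivial families of good minimal models by Galois covers. We need none of these, and we neither use nor reprove the structure theorem. Instead, the K\"unneth formula (Lemma \ref{conv}) leads directly from $V^0(\omega_X^m)$ to a curve on which AS(2) can be applied. One horizontal curve in the resulting product then gives the whole theorem.

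(2) For $m \geq 2$, Hacon, Popa and Schnell describe $V^0(\omega_X^m)$ without AS(2) (\cite{HPS} Theorem 11.2; see also \cite{CH2}, \cite{LPS}), and \eqref{formula} can be deduced from the subadditivity theorem of Cao and P\u aun \cite{CaP} (compare \cite{Me}). This route goes through singular hermitian metrics on direct images, and it does not determine $\hat T$ for $m = 1$. For $m=1$ and $X$ of general type, Jiang \cite{J} proves a variant under Torelli-type assumptions by means of Hodge modules. The existence of good minimal models has recently been announced in general (see \cite{HJL}), so the point of omitting it from AS(1) is that our proof does not depend on it.

(3) Beyond textbook facts, we quote Mukai's equivalence, the formal properties of GV-sheaves, Koll\'ar's vanishing theorem and Simpson's theorem for the canonical bundle. All four also underlie the original proof. The two known facts on pluricanonical sheaves that we use are proved in Section \ref{tool}.

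(4) Several ideas are borrowed. Lemma \ref{conv} combines Mukai's formula for convolutions (\cite{Mu} (3.7)) with the device, familiar from work of Raynaud and Faltings, of controlling a degree on a curve by a twist without cohomology. A related vanishing criterion for convolutions appears in \cite{Ex}. The Riemann--Roch computation in Section \ref{pfcurve} is adapted from \cite{Zh} Sec.~3.4. The proof of \eqref{formula} follows the plan of \cite{Ha} Sec.~5 and of the main proof in \cite{HPS}, with restriction to our curve taking the place of the flat metric used in \cite{HPS}.

\section{Preliminaries}\label{tool}

\subsection{Fourier--Mukai transform and GV-sheaves}
For a coherent sheaf $\cF$ on an abelian variety $A$, let $V^i(\cF)$ be the set of $\alpha \in \hat A$ with $H^i(A, \cF \otimes \alpha) \neq 0$. One calls $\cF$ a \emph{GV-sheaf} if $\operatorname{codim} V^i(\cF) \geq i$ for all $i$.

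\begin{Theorem}[\cite{Mu} Thm.~2.2; \cite{Ha} Thm.~1.2, Cor.~3.2; \cite{PP} Thm.~A]\label{btool}
Let $A$ be an abelian variety and $\cF$ a coherent sheaf on $A$.
\begin{enumerate}
\item[(i)] If $E \in D^b(A)$ and $R\Gamma(A, E \otimes \alpha) = 0$ for all $\alpha \in \hat A$, then $E = 0$.
\item[(ii)] If $\cF$ is a GV-sheaf, then $V^i(\cF) \subset V^0(\cF)$ for all $i$.
\item[(iii)] Let $L$ be ample on $\hat A$, and let $\varphi_j: \hat A \to A$ be the isogeny defined by $L^j$. If $H^i(\hat A, \varphi_j^*\cF \otimes L^j) = 0$ for all $i > 0$ and $j \gg 0$, then $\cF$ is a GV-sheaf.
\end{enumerate}
\end{Theorem}

By base change, (i) just says that an object with zero Fourier--Mukai transform is zero.

\subsection{Two facts on pluricanonical sheaves}
The first is due to Popa and Schnell \cite{PS}, and we reproduce their argument. It uses Koll\'ar's vanishing theorem (\cite{Ko} Theorem 10.19) in the following form. Let $v: V \to A$ be a morphism of projective varieties with $V$ smooth, and let $D \sim_{\mathbb Q} K_V + \Delta + v^*L$ be an integral divisor, where $L$ is an ample $\mathbb Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(A, v_*\cO_V(D)) = 0$ for $i>0$.

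\begin{Proposition}\label{gv}
If $v: V \to A$ is a morphism from a smooth variety to an abelian variety, then $\cF = v_*\omega_V^k$ is a GV-sheaf for every $k \geq 1$.
\end{Proposition}

\begin{proof}
Assume $\cF \neq 0$, and put $d = \dim A$ and $t = (k-1)/k$. Let $L$ be a very ample divisor on $A$, and let $l \geq 0$ be minimal such that $\cF(lL)$ is globally generated. After blowing up $V$, which does not change $\cF$, we have $|kK_V + lv^*L| = |M| + E$ with $|M|$ free, $M$ a general member, and $M + E$ of simple normal crossing support. Since $\cF(lL)$ is generated by sections vanishing along $E$, we have $\cF = v_*\cO_V(kK_V - \lfloor tE \rfloor)$. Moreover
$$kK_V - \lfloor tE \rfloor + jv^*L \sim_{\mathbb Q} K_V + tM + \{tE\} + (j - tl)v^*L.$$
So $H^i(A, \cF(jL)) = 0$ for $i > 0$ and $j > tl$. Castelnuovo--Mumford regularity and the minimality of $l$ give $l \leq tl + d + 1$, that is, $l \leq k(d+1)$. Hence the vanishing holds for all $j \geq k(d+1)$. This bound depends only on $k$ and $d$, so by \'etale base change it is also valid for the pull-back of $\cF$ by any isogeny. Now apply Theorem \ref{btool} (iii).
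\end{proof}

The second fact, and the idea of proving it on a cyclic cover, come from \cite{CH2} Sec.~3 and \cite{CP} Theorem 3.1. It uses Simpson's theorem \cite{Si}: for a smooth variety $V$, the locus $V^0(\omega_V)$ is a finite union of torsion translates of abelian subvarieties of $\Pic^0(V)$. The same then holds for its preimage under any homomorphism of abelian varieties.

\begin{Lemma}\label{k0}
Let $G$ be a smooth variety with $\kappa(G) = 0$. For each $k \geq 1$, the locus $V^0(\omega_G^k)$ has at most one point.
\end{Lemma}

\begin{proof}
Suppose $D_i \in |kK_G + \alpha_i|$ for $i = 1,2$, with $\alpha_i$ torsion. For some $n>0$ both $nD_1$ and $nD_2$ lie in $|nkK_G|$, so $D_1 = D_2$ and $\alpha_1 = \alpha_2$. Thus each $V^0(\omega_G^k)$ has at most one torsion point, and it suffices to show that all its points are torsion.

Write a given point as $k\beta$ with $\beta \in \Pic^0(G)$, and take $D \in |k(K_G + \beta)|$. Let $\rho: V \to G$ be a resolution of a component of the associated cyclic cover, \'etale over $G \setminus D$, and let $e$ be its degree. Then $|\rho^*(K_G + \beta)| \neq \emptyset$, and $K_V = \rho^*K_G + R$ with $R \geq 0$ and $\rho_*R \leq lD$ for some integer $l>0$. In particular $|K_V + \rho^*\beta| \neq \emptyset$. By Simpson's theorem there is an abelian subvariety $\Lambda \subset \Pic^0(G)$ such that $\beta + \Lambda$ contains a torsion point and $|K_V + \rho^*(\beta + \lambda)| \neq \emptyset$ for all $\lambda \in \Lambda$. Pushing these divisors forward and adding $lD - \rho_*R$, we get
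$$|n(K_G + \beta) + e\lambda| \neq \emptyset \quad \text{for all } \lambda \in \Lambda, \qquad n := e + lk.$$
So $n\beta + \Lambda \subset V^0(\omega_G^n)$. Torsion points are dense in this coset, hence it is a single torsion point. Therefore $\beta$ is torsion.
\end{proof}

\subsection{Facts on the Iitaka fibration}\label{itk}
For a smooth variety $V$ with a morphism to $X$, we write
$$P(V) = \text{the identity component of } \ker\big(\Pic^0(X) \to \Pic^0(V)\big).$$
Let $G$ be a general fiber of $I$. We use three standard facts.
\begin{itemize}
\item[(1)] $\kappa(G) = 0$, and for sufficiently divisible $k$ the map $\phi_{|kK_X|}$ given by $|kK_X|$ is birationally equivalent to $I$.
\item[(2)] (Easy addition.) If $V \to W$ is surjective, $V$ is smooth and $H$ is a component of a general fiber, then $\kappa(V) \leq \kappa(H) + \dim W$.
\item[(3)] $P(G) = I^*\Pic^0(S)$, and this abelian variety has dimension $q(S)$.
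\end{itemize}
For (1) and (2) see \cite{Ue} Sec.~5, 6. In (3), the inclusion $\supset$ is clear, and $I^*$ is injective because $I_*\cO_X = \cO_S$. Conversely, let $A \to A'$ be dual to $P(G) \subset \hat A$. The composite $X \to A'$ contracts $G$, so by the rigidity lemma it factors through a rational map $S \dashrightarrow A'$. This is a morphism since $S$ is smooth, and therefore $P(G) \subset I^*\Pic^0(S)$.

\section{The main theorem}\label{mainsec}

We keep the notation of the introduction and the hypotheses of Theorem \ref{main}.

\subsection{The curve induced by the cohomological support locus}
The following lemma holds on any abelian variety $A$.

\begin{Lemma}\label{conv}
Let $\cF$ be a GV-sheaf on $A$, and let $B \subset A$ be a smooth irreducible curve such that $V^0(\cF)$ has finite image in $\Pic^0(B)$. Define $\delta: A \times B \to A$ by $\delta(z, b) = z - b$. Then
$$\delta_*(\cF \boxtimes N) = 0$$
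for a general line bundle $N$ of degree $g(B) - 1$ on $B$.
\end{Lemma}

\begin{proof}
For $\alpha \in \hat A$ we have $\delta^*\alpha \cong \alpha \boxtimes \alpha^{-1}|_B$. The projection and K\"unneth formulas give
$$R\Gamma\big(A, R\delta_*(\cF \boxtimes N) \otimes \alpha\big) \cong R\Gamma(A, \cF \otimes \alpha) \otimes R\Gamma(B, N \otimes \alpha^{-1}|_B).$$
If $\alpha \notin V^0(\cF)$, the first factor vanishes by Theorem \ref{btool} (ii). If $\alpha \in V^0(\cF)$, the second factor vanishes, because $\alpha|_B$ takes only finitely many values and a general line bundle of degree $g(B) - 1$ has no cohomology. So $R\delta_*(\cF \boxtimes N) = 0$ by Theorem \ref{btool} (i).
\end{proof}

From this lemma and AS(2) we will obtain, in Section \ref{pfcurve}, the curve on which the proof rests.

\begin{Proposition}\label{curve}
Let $\Sigma \subset X$ be a countable union of proper closed subsets. There are a smooth irreducible curve $\Gamma$ and a morphism $\gamma: \Gamma \to X$, possibly constant, such that
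$$\gamma(\Gamma) \not\subset \Sigma, \qquad \deg \gamma^*\omega_X \leq 0, \qquad P(\Gamma) = \hat T.$$
\end{Proposition}

\subsection{The inclusion $\hat T \subset I^*\Pic^0(S)$}\label{easy}
Let $G$ be a general fiber of $I$. If $\alpha \in V^0(\omega_X^m)$, then by semicontinuity $\omega_X^m \otimes \alpha$ has a nonzero section on every fiber over the open set where $I$ is smooth. Hence $\alpha|_G \in V^0(\omega_G^m)$. By Lemma \ref{k0}, all points of $V^0(\omega_X^m)$ have the same restriction to $G$. So each component, once translated to the origin, lies in $P(G)$. This proves $\hat T \subset P(G) = I^*\Pic^0(S)$.

\subsection{Proof of Theorem \ref{main}}
Fix $k$ as in Sec.~\ref{itk} (1) and a nonzero section $s \in H^0(X, \omega_X^k)$. Let $\Sigma$ contain the zeros of $s$ and the points which are not general for one of the maps $I$, $\phi_{|kK_X|}$, $f$, $a$ and $(I,f)$. Take $\gamma: \Gamma \to X$ from Proposition \ref{curve}.

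The section $\gamma^*s$ is nonzero and $\deg \gamma^*\omega_X^k \leq 0$, so $\gamma^*s$ trivializes $\gamma^*\omega_X^k$. Hence $\phi_{|kK_X|} \circ \gamma$ is constant. As $\gamma(\Gamma) \not\subset \Sigma$, it follows that $\gamma(\Gamma)$ lies in a general fiber $G$ of $I$. Together with Sec.~\ref{easy}, this gives
\begin{equation}\label{chain}
\hat T \subset I^*\Pic^0(S) = P(G) \subset P(\Gamma) = \hat T,
\end{equation}
which proves the first assertion.

We turn to \eqref{formula}. Let $\hat J$ be the image of $\Pic^0(X) \to \Pic^0(G)$, and let $c: G \to J$ be the induced morphism to its dual. Then $\dim J = q(X) - q(S)$, the map $c^*: \hat J \to \Pic^0(G)$ is injective, and $a|_G$ is the composite of $c$ with a finite morphism $J \to A$.

\begin{Claim}
For every positive multiple $n$ of $k$, the sheaf $\cG = c_*\omega_G^n$ is isomorphic to $\cO_J$.
\end{Claim}

\begin{proof}
Since $\kappa(G) = 0$, the space $H^0(J, \cG)$ is spanned by $\sigma = s^{n/k}|_G \neq 0$. By Proposition \ref{gv} and Lemma \ref{k0}, $\cG$ is a GV-sheaf with $V^0(\cG) = \{0\}$. So Lemma \ref{conv} applies to every smooth irreducible curve $B \subset J$. If $\Supp \cG \neq J$, choose $B$ meeting $\Supp \cG$ in a finite nonempty set. Then the fiber of $\delta: \Supp \cG \times B \to J$ over $0$ is finite and nonempty, so $\delta_*(\cG \boxtimes N) \neq 0$, a contradiction. Thus $c$ is surjective, and we have an exact sequence
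$$0 \to \cO_J \xrightarrow{\ \sigma\ } \cG \to \cQ \to 0.$$
Trivialize $\gamma^*\omega_G^n$ by $\gamma^*\sigma$. The composite
$$H^1(J, \cO_J) \xrightarrow{\ \sigma\ } H^1(J, \cG) \to H^1(\Gamma, \gamma^*\omega_G^n) \cong H^1(\Gamma, \cO_\Gamma)$$
is then $(c \circ \gamma)^*$, the differential of $\hat J \to \Pic^0(\Gamma)$. This homomorphism has finite kernel, since $P(G) = P(\Gamma)$ by \eqref{chain}. So the first arrow is injective, and $H^0(J, \cQ) = 0$.

For $\alpha \in \hat J \setminus \{0\}$, neither $\alpha$ nor $\cG \otimes \alpha$ has any cohomology, by Theorem \ref{btool} (ii). Hence $V^i(\cQ) \subset \{0\}$ for all $i$. So $\cQ$ is a GV-sheaf with $V^0(\cQ) = \emptyset$, and $\cQ = 0$ by Theorem \ref{btool} (ii) and (i).
\end{proof}

Let $x$ be a general point of $G$; in particular $x \notin \Sigma$. Let $F$ be the fiber of $f$ through $x$, and let $H$ be the component of $F \cap G$ through $x$. Then $H$ is a component of a general fiber of $c: G \to J$, and also of a general fiber of $I|_F: F \to I(F)$. The Claim gives $\kappa(H) = 0$, so $\kappa(F) \leq \dim I(F)$ by easy addition. On the other hand $\phi_{|kK_X|}|_F$ is given by a subsystem of $|kK_F|$, so $\dim I(F) \leq \kappa(F)$. Computing $\dim H$ in two ways, we find
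$$\dim F - \kappa(F) = \dim G - \dim J = (\dim X - \kappa(X)) - (q(X) - q(S)).$$
This is \eqref{formula}. \qed

\subsection{Proof of Proposition \ref{curve}}\label{pfcurve}
If $\hat T = \hat A$, a constant map to a point outside $\Sigma$ will do. Otherwise let $K \subset A$ be the abelian subvariety dual to $\hat A/\hat T$. Let $B \subset K$ be a smooth curve cut out by general very ample divisors ($B = K$ if $\dim K = 1$). By the Lefschetz theorem,
\begin{equation}\label{lef}
\ker\big(\hat A \to \Pic^0(B)\big) = \hat T.
\end{equation}
The locus $V^0(\omega_X^m) = V^0(a_*\omega_X^m)$ lies in finitely many cosets of $\hat T$. So Proposition \ref{gv} and Lemma \ref{conv} give a line bundle $N$ of degree $g(B) - 1$ on $B$ with
\begin{equation}\label{van}
h_*(\omega_X^m \boxtimes N) = 0, \qquad \text{where } h: X \times B \to A,\quad h(x,b) = a(x) - b.
\end{equation}

\smallskip
Step 1: We find a curve $C \subset Y$ as in AS(2), lying over a translate of $B$.

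Take a general point $(x,b) \in X \times B$, in particular with $x \notin \Sigma$, and put $z = h(x,b)$. The first projection identifies the scheme $h^{-1}(z)$ with $a^{-1}(z + B)$. By generic smoothness it is smooth, with trivial normal bundle in $X \times B$. In the same way $u^{-1}(z+B)$ is a general fiber of the map $(y,b') \mapsto u(y) - b'$ on the normal variety $Y \times B$, so it is normal. Let $C$ be its connected component through $f(x)$, and define $\pi: C \to B$ by $\pi(y) = u(y) - z$. As $f$ has connected fibers, $X_C$ is a connected component of $a^{-1}(z+B)$. By \eqref{van} and generic base change,
\begin{equation}\label{h0}
H^0\big(X_C,\ \omega_X^m|_{X_C} \otimes f_C^*\pi^*N\big) = 0.
\end{equation}
If $C$ were a point, this would say that $|mK_F| = \emptyset$. So $\dim C > 0$. Since $u$ is quasi-finite at $f(x)$, it follows that $C$ is a smooth curve and $\pi$ is finite. The variety $X_C$ is smooth and irreducible and dominates $C$, so $f_C$ is flat.

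\smallskip
Step 2: We show that $\cE = f_{C*}\omega^m_{X_C/C}$ has degree zero and that $\pi$ is \'etale.

Let $R$ be the ramification divisor of $\pi$. Adjunction in $X \times B$ gives $\omega_{X_C} \cong \omega_X|_{X_C} \otimes f_C^*\pi^*\omega_B$, that is,
\begin{equation}\label{adj}
\omega_X|_{X_C} \cong \omega_{X_C/C} \otimes f_C^*\cO_C(R).
\end{equation}
So \eqref{h0} says that $\cE(mR) \otimes \pi^*N$ has no sections. The rank of $\cE$ is $r = h^0(F, \omega_F^m) > 0$, and $\deg \pi^*N = g(C) - 1 - \frac12 \deg R$ by the Hurwitz formula. By Riemann--Roch,
\begin{equation}\label{rr}
0 \geq \chi\big(C, \cE(mR) \otimes \pi^*N\big) = \deg \cE + r\big(m - \tfrac12\big)\deg R.
\end{equation}
In particular $\deg \cE \leq 0$. By AS(2) there is a connected \'etale cover $\varepsilon: \Gamma \to C$ such that $X_C \times_C \Gamma$ is birational to $F \times \Gamma$ over $\Gamma$. By flat base change and the birational invariance of pluricanonical forms, $\varepsilon^*\cE$ is trivial. Hence $\deg \cE = 0$, and \eqref{rr} forces $R = 0$.

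\smallskip
Step 3: We take for $\gamma$ a general horizontal curve of $F \times \Gamma$.

Step 2 provides a dominant, generically finite rational map $\psi: F \times \Gamma \dashrightarrow X_C$ over $C$. It is defined on an open set $U$ whose complement has codimension at least two, and therefore does not dominate $F$. Since $\varepsilon$ is \'etale and $R = 0$ in \eqref{adj}, the Jacobian of $\psi$ is a nonzero map
$$\psi^*(\omega_X|_{X_C}) \cong \psi^*\omega_{X_C/C} \longrightarrow \omega_{U/\Gamma} = \mathrm{pr}_F^*\,\omega_F|_U.$$
For general $p \in F$ the curve $\{p\} \times \Gamma$ lies in $U$, and is contained neither in $\psi^{-1}(\Sigma)$ nor in the zero locus of the Jacobian. Here we use that $X_C \not\subset \Sigma$. Put $\gamma = \psi(p, \cdot): \Gamma \to X$. Then $\gamma(\Gamma) \not\subset \Sigma$, and there is a nonzero map $\gamma^*\omega_X \to \cO_\Gamma$, so $\deg \gamma^*\omega_X \leq 0$.

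Finally $a \circ \gamma = z + \pi \circ \varepsilon$, and $(\pi \circ \varepsilon)^*: \Pic^0(B) \to \Pic^0(\Gamma)$ has finite kernel. So $P(\Gamma) = \hat T$ by \eqref{lef}. \qed

\begin{Remark}\label{models}
About $Y$ we used only that it is normal, that $f$ has connected fibers and that $u$ is generically finite. So $Y$ may be replaced by a smooth model. Moreover AS(2) was applied only to the curve $C$ of Step 1. A change of birational models replaces $X_C \to C$ by a smooth variety birational to it over the same curve, which affects neither the hypothesis nor the conclusion of AS(2). Thus it is enough to assume AS(2) on any one model.
\end{Remark}

\section{Example}\label{eg}
We check the sign in \eqref{formula}. Let $F$ be a K3 surface, $S$ a curve of genus $2$, and $X = F \times S$. Both $f$ and $I$ are the projection to $S$, and AS(1) and AS(2) hold for every $m$. Here $q(X) = q(S) = 2$ and $\dim X - \kappa(X) = \dim F - \kappa(F) = 2$. So \eqref{formula} reads $2 = 2 - 2 + 2$, whereas the opposite sign in the last term would give $q(S) = -2$.

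\end{document}
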